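# Stable absorbing boundary conditions of arbitrary order for second order hyperbolic systems in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct local absorbing boundary conditions for constant coefficient second order hyperbolic systems in a halfplane. The systems include all anisotropic elastic media, in particular those with backward waves, for which perfectly matched layers are unstable. The conditions have three properties. 1) For every order $N$ they are strongly stable, with no exponential growth in time. 2) Their error tends to zero faster than any power of $N$, uniformly in the frequency. 3) If the glancing points are nondegenerate, the error on a fixed time interval is $O(e^{-c\sqrt N})$, and no scale invariant local condition can improve the exponent $1/2$. The proof combines mode analysis with potential theory on the characteristic curve.

## Introduction

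To compute waves in an unbounded domain one introduces an artificial boundary. The boundary condition should be local, stable and as accurate as one wishes. For the wave equation such conditions were found by Engquist and Majda [5] and Higdon [10], and their stability was characterized by Trefethen and Halpern [20]. Error estimates are given in [8, 9]. There are extensions to anisotropic scalar equations [3], isotropic elasticity [1, 11] and Maxwell's equations [15].

For anisotropic elasticity the problem has remained open. These media can carry backward waves, whose phase and group velocities point to opposite sides of the boundary. Bécache, Fauqueux and Joly [2] showed that such waves make perfectly matched layers unstable, already in two dimensions. The classical high order conditions also sort waves by their phase velocity. Savadatti and Guddati [19] and Rabinovich et al. [17] treat particular classes of media. Dissipative layers [16] are stable in general media, but we know of no error bound for them at a cost independent of the frequency. To our knowledge, no family of local conditions has been proved both stable and convergent for general anisotropic media.

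We construct such a family in two space dimensions, with no restriction on the medium. Our starting point is the method of Kreiss, Ortiz and Petersson [14]. They reduce a system of $n$ second order equations to $2n$ first order pseudo-differential equations, so that the theory of [13] applies. They then identify boundary phenomena with generalized eigenvalues on $\operatorname{Re}s=0$, and show that those of surface wave type are benign. We use this in reverse. We distribute a large number of potential surface waves over the evanescent modes, with a density given by a Green function. Then we move each of them slightly to the outgoing side, where it is no longer a generalized eigenvalue.

Two ideas are borrowed from elsewhere. Rational functions of the symbol are used to separate incoming from outgoing modes in [10, 21]. Building functions with prescribed modulus from Green functions and discretized measures is standard in approximation theory [18, 22].

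Section 1 contains the definitions and the results. Section 2 explains the mechanism for one wave equation. Section 3 treats general systems. Three auxiliary lemmas are proved in the Appendix.

## 1. Absorbing boundary conditions for second order systems

### 1.1. The halfplane problem

We consider
$$u_{tt}=(A_1u_x+Bu_y)_x+(B^Tu_x+A_2u_y)_y+F \tag{1.1}$$
with zero initial data. Here $A_1=A_1^T$, $A_2=A_2^T$ and $B$ are real constant $n\times n$ matrices. The computational domain is $x<0$.

**Assumption 1.1.** There is $c>0$ such that, for all $u\in H^1(x<0)$,
$$\int_{x<0}\big(u_x^*A_1u_x+2\operatorname{Re}u_x^*Bu_y+u_y^*A_2u_y\big)\ge c\int_{x<0}|\nabla u|^2 .$$

By Korn's inequality this holds for every elastic medium with a positive definite stiffness tensor. It implies that
$$Q(\xi,\omega)=A_1\xi^2+(B+B^T)\xi\omega+A_2\omega^2$$
is positive definite for real $(\xi,\omega)\neq0$. Throughout, $c,C$ denote positive constants that depend only on the system. The constants $K$ may also depend on the boundary condition.

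**Definition 1.2.** A *local condition of order at most $N$* consists of $n$ equations
$$b_i^0(\partial_t,\partial_y)u+b_i^1(\partial_t,\partial_y)u_x=g_i\qquad\text{at }x=0 .$$
The rows $b_i^0,b_i^1$ consist of real homogeneous polynomials of degrees $d_i$ and $d_i-1$, with $d_i\le N$.

Higher normal derivatives can be eliminated by (1.1) when $F=0$ near the boundary. The conditions of [5, 10, 11] are therefore of this type. So is the first order condition
$$u_t+A_1u_x+Bu_y=g . \tag{1.2}$$

We Laplace transform in $t$ and Fourier transform in $y$, with dual variables $s$ and $\omega$. Put $\eta=\operatorname{Re}s>0$, $\Lambda=\sqrt{|s|^2+\omega^2}$ and, as in [14], $U=(\Lambda\hat u,\hat u_x)$. Then
$$U_x=MU+\begin{pmatrix}0\\-A_1^{-1}\hat F\end{pmatrix},\qquad
M=\begin{pmatrix}0&\Lambda I\\ \Lambda^{-1}A_1^{-1}(s^2+\omega^2A_2)&-i\omega A_1^{-1}(B+B^T)\end{pmatrix}. \tag{1.3}$$
The boundary condition becomes $\mathbf BU(0)=g'$, where $g_i'=\Lambda^{1-d_i}\hat g_i$ and $\mathbf B(s,\omega)$ is bounded. We write $\mathbf B_0$ for the matrix of (1.2).

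With $s=i\tau$, the eigenvalues $\kappa=i\xi$ of $M$ are given by
$$p(\tau,\xi,\omega)=\det\big(Q(\xi,\omega)-\tau^2\big)=0 . \tag{1.4}$$
Since $Q>0$, none of them is purely imaginary. Deforming $\omega$ to $0$ shows that $n$ lie in each halfplane. Let $E^+$ and $E^-$ be the invariant subspaces for $\operatorname{Re}\kappa>0$ and $\operatorname{Re}\kappa<0$. They consist of the *incoming* and the *outgoing* waves, respectively.

We shall use the variables
$$z=\tau/\omega,\qquad q=\xi/\omega,\qquad w=\frac{\operatorname{Im}z}{\operatorname{Im}q}.$$
They satisfy
$$\operatorname{Re}\kappa=\eta/w . \tag{1.5}$$
The real solutions of (1.4) form analytic branches $z=\lambda(q)$. A point with $\lambda'=0$ is called *glancing*. It is *nondegenerate* if $\lambda''\ne0$. A wave is backward if $\lambda'$ and $z/q$ have opposite signs.

### 1.2. Stability and accuracy

We use the strongest stability concept of [14], and require it for all $\eta>0$. Norms $\|\cdot\|$ are $L^2$ norms in $x$.

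**Definition 1.3.** A boundary condition is *Strongly Stable* if, for all $\eta>0$ and all $\omega$, the halfplane problem has a unique $L^2$ solution and
$$\eta\|U\|^2+|U(0)|^2\le K\big(\eta^{-1}\|\hat F\|^2+|g'|^2\big), \tag{1.6}$$
with $K$ independent of $s$ and $\omega$.

Now let $g=0$ and let $F$ be supported in $x\le-\delta$. Let $U$ be the solution in the whole plane and $U_{\mathbf B}$ the solution in the halfplane.

**Definition 1.4.** The *error* $\mathcal E(\delta,\eta)$ of the boundary condition is the smallest constant such that
$$\eta\,\|U_{\mathbf B}-U\|_{L^2(x<-\delta)}\le\mathcal E\,\|\hat F\|$$
for all such $F$, all $\omega$ and all $s$ with $\operatorname{Re}s=\eta$. If the halfplane problem is not uniquely solvable for all these $s,\omega$, we put $\mathcal E=\infty$.

For a Strongly Stable condition, take $\eta=1/T$. Parseval's relation and causality give
$$\int_0^T\|\nabla_{t,x,y}(u_{\mathbf B}-u)\|^2_{L^2(x<-\delta)}\,dt\le e^2\mathcal E^2T^2\int_0^T\|F\|_{L^2}^2\,dt .$$
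Thus $\mathcal E$ measures the error relative to the usual energy estimate. No smoothness of $F$ is involved.

**Theorem 1.5.** *Let Assumption 1.1 hold. For every sufficiently large $N$ there is a Strongly Stable local condition of order at most $N$ such that, whenever $\gamma=\delta\eta\le1$,*
$$\mathcal E(\delta,\eta)\le C\,(N/\gamma)^C\exp\!\big(-c\,(N\gamma^\beta)^{1/(1+\beta)}\big). \tag{1.7}$$
*Here $\beta=1$ if all glancing points are nondegenerate, and $\beta=3/2$ otherwise. The condition does not depend on $\delta$ or $\eta$.*

**Theorem 1.6.** *Every local condition of order at most $N$, $N\ge1$, satisfies*
$$\mathcal E(\delta,\eta)\ge c\,\sqrt{\gamma/N}\,\exp\!\big(-C\sqrt{N\gamma}\big)\qquad\text{for }\gamma=\delta\eta\le1 .$$

**Remark 1.7.** The theorems concern a straight boundary in two dimensions. We do not treat corners or three dimensions, and we do not claim that $K$ in (1.6) is uniform in $N$. Theorem 1.6 applies to the scale invariant conditions of Definition 1.2. For the wave equation, lower order terms give a better dependence on $T$; see [9].

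## 2. A single wave equation

For $u_{tt}=u_{xx}+u_{yy}$, equation (1.4) reads $z^2-q^2=1$. This curve is parametrized by $\zeta=z+q$, and
$$w=\frac{|\zeta|^2-1}{|\zeta|^2+1}.$$
By (1.5) the incoming waves fill $|\zeta|>1$ and the outgoing waves fill $|\zeta|<1$. The circle $|\zeta|=1$ consists of the evanescent waves and two glancing points.

The condition of Engquist and Majda is
$$(\partial_t+\partial_x)^{N+1}u=0 .$$
It can be written as $\mathbf B_0\Phi(M)U=0$, where $\Phi(M)$ multiplies each mode by $\Phi=\zeta^N$. The incoming wave $\zeta$ and the outgoing wave $1/\zeta$ have the same $z$, so the reflection coefficient has modulus $|\zeta|^{-2N-2}$.

Stability and accuracy follow from two properties of $\Phi$:

1. $|\Phi|\le1$ on the outgoing part of the curve.
2. $|\Phi|=e^{NG}$ on the incoming part, where $G=\log|\zeta|$ is the Green function of that part with its pole at normal incidence.

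For a system, the operator $\partial_t+\partial_x$ is of no use, because it distinguishes real waves by the sign of $z/q$ rather than that of $w$. However, properties 1 and 2 still make sense. We shall realize them up to powers of $N$.

## 3. General systems

### 3.1. The characteristic curve

Let $\mathcal C$ be the normalization of the projective curve (1.4), with repeated factors counted once. It is a compact Riemann surface, possibly disconnected, on which we fix a conformal metric. Since $\det A_1\ne0$, the function $z$ maps each component onto the Riemann sphere. For all but finitely many $z$, the points above $z$ correspond one-to-one to the distinct eigenvalues of $M$.

A point of $\mathcal C$ is called real if its image in the projective plane is real. As $Q>0$, all points with real $q$ and all points with $\omega=0$ are real.

By Rellich's theorem [12], near any real $\xi$ we have
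$$Q(\xi,1)=\sum_l\lambda_l(\xi)^2P_l(\xi), \tag{3.1}$$
with holomorphic eigenvalues and projections, and $\lambda_l>0$ on the real axis. Thus every branch through a real point is a graph $z=\lambda(q)$, and $q$ is a local coordinate on it. In the same way, the branches at $\omega=0$ have the form $z=c_0q+h(1/q)$. Here $c_0\neq0$ is real, and $h$ is holomorphic and real on the real axis.

It follows that $w$ extends to a real analytic function on $\mathcal C$. It equals $\lambda'$ at real points and $c_0$ at $\omega=0$. Define
$$X^\pm=\{\pm w>0\},\qquad\Gamma=\{w=0\}.$$
By (1.5), $X^+$ carries the incoming waves and $X^-$ the outgoing waves. The set $\Gamma$ consists of the glancing points and of the evanescent points, where $z$ is real and $q$ is not. It meets every component of $\mathcal C$, because the points above $z=0$ are evanescent. Let $D_\infty$ be the sum of the points of $X^+$ with $\omega=0$.

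**Lemma 3.1.** *The set $\Gamma$ is a finite union of analytic arcs, and each of its points is the vertex of a sector contained in $X^-$. There is a function $G\ge0$ which vanishes outside $X^+$, is Lipschitz continuous near $\Gamma$, and satisfies*
$$\Delta G=2\pi(\nu-\delta_{D_\infty}),\qquad G\ge c\,w^\beta\ \text{ in }X^+ .$$
*Here $\nu$ is a positive measure on $\Gamma$ with bounded density.*

*Proof.* At a point of $\Gamma$ choose a local coordinate $t=re^{i\theta}$ with $z-z_*=\pm t^k$.

At an evanescent point, $w$ is a nonvanishing multiple of $\operatorname{Im}t^k$. Thus $\Gamma$ cuts a neighborhood into sectors of angle $\pi/k$.

At a glancing point $k\ge2$, and we can take $t$ real on the real points. Then $w$ is a nonvanishing multiple of $\operatorname{Im}t^k/\operatorname{Im}t$. There are two sectors of angle $2\pi/k$, bisected by the real axis. Any remaining sectors have angle $\pi/k$.

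In both cases $w$ changes sign between adjacent sectors. This proves the first assertion.

Every component of $X^+$ contains a point of $D_\infty$. Otherwise $\operatorname{Im}z$ would be harmonic in that component and zero on its boundary, and $z$ would be constant. Let $G$ be the sum of the Green functions of $X^+$ with poles at the points of $D_\infty$, extended by zero. Then $G>0$ in $X^+$.

Map a sector of angle $\alpha\le\pi$ onto a half disc by a power of $t$. Reflection and Hopf's lemma show that
$$G\asymp r^{\pi/\alpha}\sin(\pi\theta'/\alpha),\qquad |\nabla G|\le C,$$
where $\theta'$ is the angle measured from one side of the sector. The bound on the gradient gives the assertion about $\nu$. It remains to compare $G$ with $w$.

- At an evanescent point, $G\asymp w$.
- In a glancing sector of angle $2\pi/k$, we have $w\asymp r^{k-1}\sin(k\theta'/2)$. Since $k/2\le k-1$, this gives $G\ge cw$.
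- Glancing sectors of angle $\pi/k$ occur only for $k\ge3$. There $w\asymp r^{k-1}\sin k\theta'$, so $G\ge cw^{k/(k-1)}\ge cw^{3/2}$.

Away from $\Gamma$ the inequality is clear. ∎

For $a\in\mathcal C$ let $\Pi(a)$ be the corresponding spectral projection of $M$. In the variables $(\hat u,-i\hat u_x)$, the matrix $-iM$ is a real polynomial in $(\tau,\omega)$. Normalizing by $\omega=1$, or by $\tau=1$ near $\omega=0$, we see that $\Pi$ is meromorphic on $\mathcal C$. Norms are always taken in the variables $U$.

**Lemma 3.2.**

*(a) We have $M\Pi=\kappa\Pi$, and $\Pi$ is holomorphic at the real points outside $\Gamma$.*

*(b) Let $h$ be holomorphic near a glancing point $a_*$. Then $\sum h(a)\Pi(a)$, taken over the points $a$ near $a_*$ above $z$, is bounded as $z\to z_*$.*

*(c) Let $(z_*,q_*)$ be an evanescent point of the plane curve, and let $|\Pi|\le C|z-z_*|^{-\ell}$ on all branches through it. Suppose that $h=R(z)+O(|z-z_*|^\ell)$ on all these branches, with one and the same holomorphic function $R$. Then the corresponding sum $\sum h\Pi$ is bounded.*

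*Proof.* The resolvent of $-iM$ is a polynomial plus $(Q-\tau^2)^{-1}$ multiplied on both sides by polynomials. By (3.1), its residue on a real branch is
$$\Pi=H(q)/\lambda'(q),$$
with $H$ holomorphic, and the pole is simple where $\lambda'\neq0$. The same argument applies at $\omega=0$. Every component of $\mathcal C$ has real points, so $M\Pi=\kappa\Pi$ follows by analytic continuation. This proves (a).

The sum in (b) equals
$$\frac1{2\pi i}\oint\frac{h(q)H(q)}{\lambda(q)-z}\,dq ,$$
which is holomorphic in $z$.

In (c), the sum $\sum\Pi$ is the Riesz projection of a cluster of eigenvalues and is therefore bounded. The terms $(h-R)\Pi$ are bounded one by one. ∎

### 3.2. A function that separates incoming and outgoing waves

**Proposition 3.3.** *There is a constant $\mu$ with the following property. For every large $N$ there is a meromorphic function $\Phi$ on $\mathcal C$ which has at most $CN$ poles, commutes with complex conjugation, and satisfies*
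$$|\Phi\,\Pi|\le N^C|w|^{-\mu}\ \text{ in }X^-,\qquad|\Phi^{-1}\Pi|\le N^Cw^{-\mu}e^{-NG}\ \text{ in }X^+. \tag{3.2}$$
*Moreover, for every real $z_*$ the sums $\sum\Phi^{\pm1}\Pi$, taken over those points above $z$ which tend to $\Gamma$, remain bounded as $z\to z_*$.*

*Proof.* It suffices to construct $\Phi$ on each component of $\mathcal C$, with the same parameters $m,\ell,\varepsilon$ in Step 2. Let $\mathcal G(a,b)$ be the logarithmic kernel described in the Appendix.

Let $D_\pm$ be the polar divisors of $\Pi$ in $X^\pm$, and put
$$\Psi=\sum_{b\in D_-}\mathcal G(\cdot,b)-\sum_{b\in D_+}\mathcal G(\cdot,b).$$
The function $w$ is smooth and vanishes at the poles of $\Pi$ on $\Gamma$. Hence, for some $\mu$,
$$(1+|\Pi|)\,e^{\mp\Psi}\le C|w|^{-\mu}\quad\text{and}\quad e^{\mp\Psi}\le C\qquad\text{in }X^\pm. \tag{3.3}$$

*Step 1. Placing the zeros.* Fix a closed disc in $X^-$. There is an integer $k_0$ such that every divisor class of degree $k_0$ is represented by $k_0$ points of this disc. Indeed, by Jacobi inversion the sums of sufficiently many such points fill a set with nonempty interior in the Jacobian. Repeated sums of an open set cover any compact connected group.

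The mass of $\nu$ is $\deg D_\infty$. Put
$$L=N\deg D_\infty+\deg D_+-\deg D_--k_0,$$
and take the points $b_1,\dots,b_L\in X^-$ of Lemma A.2. Choose $k_0$ points $b_j'$ in the disc such that
$$\sum b_i+\sum b_j'+D_--D_+-ND_\infty$$
is the divisor of a meromorphic function $\phi$.

By Lemma 3.1,
$$G=\int\mathcal G(\cdot,b)\,d\nu(b)-\sum_{b\in D_\infty}\mathcal G(\cdot,b)+\text{const}.$$
After multiplying $\phi$ by a constant, Lemma A.2 therefore gives
$$|\phi|\le N^Ce^{NG+\Psi}\ \text{ on }\mathcal C,\qquad|\phi|\ge N^{-C}e^{NG+\Psi}\ \text{ within distance }cN^{-2}\text{ of }\overline{X^+}. \tag{3.4}$$

*Step 2. Multiple evanescent eigenvalues.* Let $S$ be the finite set of all evanescent points that lie above a value of $z$ where $\Pi$ has a pole. Choose $\ell\ge1$ such that $|\Pi|\le C|z-z_*|^{-\ell}$ near every point of $S$. We modify $\phi$ near $S$ so that Lemma 3.2(c) applies.

Let $t$ be a local coordinate at a point of $S$. By (3.4), $|\log|\phi||\le C\log N$ in a disc $|t|<r=cN^{-2}$. By the Borel–Carathéodory inequality, a branch of $\log\phi$ is $O(\log N)$ in $|t|\le r/2$. Choose an integer $m=O(\log N)$, the same for all points of $S$, such that
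$$|\phi^{1/m}-1|\le1/2\qquad\text{for }|t|\le r/2 .$$

Let $\sigma$ be the sign of $\operatorname{Im}q$ at the point, and put $\zeta=-i\sigma(z-z_*)/\varepsilon$. Locally, $X^\pm$ is given by $\pm\operatorname{Re}\zeta>0$. Define
$$\tilde\phi=\left(\frac{(\zeta+1)^\ell+(\phi^{1/m}-1)\,\zeta^\ell}{(\zeta-1)^\ell}\right)^m .$$
If $\operatorname{Re}\zeta\ge0$, then $|\zeta|,|\zeta-1|\le|\zeta+1|$. If $\operatorname{Re}\zeta\le0$, then $|\zeta|,|\zeta+1|\le|\zeta-1|$. Therefore
$$|\tilde\phi|\ge2^{-m}\ \text{ on }\overline{X^+},\qquad|\tilde\phi|\le(3/2)^m\ \text{ on }\overline{X^-}.$$
Both bounds are powers of $N$. Also,
$$\tilde\phi=R(z)+O(|z-z_*|^\ell),\qquad R=\Big(\frac{\zeta+1}{\zeta-1}\Big)^{\ell m}. \tag{3.5}$$
The function $R$ depends only on $z_*$ and $\sigma$, and $R(z_*)\ne0$.

We take $\varepsilon=N^{-C_1}$ with $C_1$ large. On $r/4\le|t|\le r/2$ we then have $|\tilde\phi-\phi|\le\varepsilon N^C$, where $C$ does not depend on $C_1$. Let $\chi$ be a cutoff equal to one for $|t|\le r/4$ and zero for $|t|\ge r/2$. Summing over $S$, put
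$$\phi_1=\phi+\sum\chi\,(\tilde\phi-\phi).$$
Then $\bar\partial\phi_1$ is supported in these annuli and is $O(\varepsilon N^C)$.

Let $D$ be the sum of $D_-$ and of the zero divisors of $(z-z_*)^\ell$ at the points of $S$. Fix $L_0$ so large that $H^1(\mathcal O(L_0D_\infty-D))=0$. On this fixed line bundle, $\bar\partial$ has a right inverse which is bounded in the maximum norm [7]. Hence we can solve $\bar\partial v=\bar\partial\phi_1$ with
$$|v|\le\varepsilon N^Ce^{L_0G+\Psi},\qquad v=O(|z-z_*|^\ell)\ \text{ at }S .$$
The function $\Phi_1=\phi_1-v$ is meromorphic and has $O(N)$ poles. If $N\ge L_0$ and $C_1$ is large enough, then
$$|\Phi_1|\le N^Ce^{\Psi}\ \text{ on }\overline{X^-},\qquad|\Phi_1|\ge N^{-C}e^{NG+\Psi}\ \text{ on }\overline{X^+},$$
and (3.5) holds for $\Phi_1$.

*Step 3. Real coefficients.* Put $\Phi(a)=\Phi_1(a)\overline{\Phi_1(\bar a)}$. Conjugation preserves $X^\pm$ and $S$. By (3.3), the second factor is at most $N^C$ on $\overline{X^-}$ and at least $N^{-C}$ on $\overline{X^+}$. Thus (3.2) follows from (3.3).

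The function $\Phi$ is holomorphic and nonzero on $\Gamma$. At the points of $S$, both $\Phi$ and $\Phi^{-1}$ satisfy the hypothesis of Lemma 3.2(c). The last assertion follows from Lemma 3.2(b) and (c). ∎

### 3.3. The boundary condition and its stability

Define
$$\mathbf T=\sum_{a\text{ above }z}\Phi(a)\Pi(a).$$
This matrix commutes with $M$, and $\mathbf T^{-1}=\sum\Phi^{-1}\Pi$. In the variables $(\hat u,-i\hat u_x)$ it is a real rational function of $(\tau,\omega)$, with a homogeneous denominator of degree $O(N)$.

Clearing the denominator in $\mathbf B_0\mathbf T$ gives $n$ homogeneous polynomial rows. By Lemma A.3 we can replace them by a local condition $\mathbf B$ of order $O(N)$ with two properties:

- $\mathbf B$ has rank $n$ for every $(\tau,\omega)\ne0$.
- $\ker\mathbf B=\ker\mathbf B_0\mathbf T$ for all but finitely many $z$.

This is our boundary condition. Until further notice we exclude finitely many values of $z$, so that $\mathbf T^{\pm1}$ are defined and the two kernels agree.

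By Lemma A.1, the projection
$$J=(\mathbf B_0|_{E^+})^{-1}\mathbf B_0$$
onto $E^+$ satisfies $|J|\le C$. Therefore
$$\mathcal P=\mathbf T^{-1}J\,\mathbf T \tag{3.6}$$
is the projection onto $E^+$ along $\ker\mathbf B$. We claim that $|\mathcal P|\le K$ for all $\eta>0$ and all $\omega$.

By compactness it is enough to consider $z$ near a given point $z_*$ of the Riemann sphere. Write $I=P_++P_0+P_-$, where the three terms are the sums of $\Pi(a)$ over the points $a$ that tend to $X^+$, to $\Gamma$ and to $X^-$ as $z\to z_*$.

The projection $P_+$ is bounded. If $z_*$ is not real, it is the Riesz projection of a separated group of eigenvalues. If $z_*$ is real or infinite, the points of $X^+$ above it are real, and Lemma 3.2(a) applies.

By Proposition 3.3, the matrices
$$\mathbf T^{-1}P_+,\qquad \mathbf T^{\pm1}P_0,\qquad \mathbf TP_-$$
are bounded. Since $E^+\subset\ker P_-$, it follows that $\mathbf T^{-1}J$ is bounded. Since the range of $P_+$ lies in $E^+$,
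$$\mathcal P=P_++(\mathbf T^{-1}J)\,\mathbf T(P_0+P_-).$$
This proves the claim.

The matrix $\mathbf B$ has full rank on the compact set $\Lambda=1$. For $V\in E^+$ we therefore obtain
$$|V|=|\mathcal PV|\le K\operatorname{dist}(V,\ker\mathbf B)\le K|\mathbf BV| .$$
By continuity this inequality also holds at the excluded values of $z$. Thus there are neither eigenvalues nor generalized eigenvalues in the sense of [14]. By Lemma A.1(b), the condition is *Strongly Stable*.

### 3.4. The error estimate

Let $F$ be supported in $x\le-\delta$, and let $\mathbf F$ be the forcing term in (1.3). The solution in the whole plane satisfies
$$U(0)=\sum_{a\in X^-}\Pi(a)\int_{-\infty}^{-\delta}e^{-\kappa x}\,\mathbf F(x)\,dx ,$$
where the sum runs over the points above $z$. By (1.5), $\operatorname{Re}\kappa=-\eta/|w|$ at these points, and $w$ is bounded. The Cauchy–Schwarz inequality and (3.2) give
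$$|\mathbf TU(0)|\le N^C\sup_{X^-}\big(|w|^{-\mu}e^{-\gamma/|w|}\big)\,\eta^{-1/2}\|\hat F\|\le C N^C\gamma^{-\mu}\,\eta^{-1/2}\|\hat F\|. \tag{3.7}$$

The error $V=U_{\mathbf B}-U$ solves the homogeneous equation and takes values in $E^+$. The boundary condition says that $V(0)=-\mathcal PU(0)$. By (3.6),
$$V(-\delta)=-\sum_{a\in X^+}e^{-\kappa\delta}\,\Phi(a)^{-1}\Pi(a)\,J\,\mathbf TU(0).$$
By (3.2) and Lemma 3.1,
$$|e^{-\kappa\delta}\Phi^{-1}\Pi|\le N^Cw^{-\mu}\exp\Big(-cNw^\beta-\frac\gamma w\Big).$$
One half of the term $\gamma/w$ absorbs $w^{-\mu}$, at the cost of a factor $C\gamma^{-\mu}$. For the other half we use
$$cNw^\beta+\frac{\gamma}{2w}\ge c'\,(N\gamma^\beta)^{1/(1+\beta)}\qquad\text{for all }w>0 .$$
Finally, Lemma A.1(a), applied in $x<-\delta$, gives
$$\eta\|V\|^2_{L^2(x<-\delta)}\le C|V(-\delta)|^2 .$$
Together with (3.7) this yields (1.7). The excluded values of $z$ are again covered by continuity. The order of the condition is at most $C_0N$, and we replace $N$ by the integer part of $N/C_0$. This completes the proof of Theorem 1.5. ∎

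**Remark 3.4.** By (3.6), an outgoing wave $a_-$ is reflected into an incoming wave $a_+$ by the matrix
$$-\frac{\Phi(a_-)}{\Phi(a_+)}\,\Pi(a_+)J\,\Pi(a_-).$$
For propagating waves that are not glancing we have $G(a_+)>0$, and this matrix is exponentially small in $N$. It makes no difference whether the waves are forward or backward.

### 3.5. The lower bound

We now prove Theorem 1.6. The obstruction is that an evanescent wave is incoming on one side of the real $z$-axis and outgoing on the other, while a local condition is rational in $z$. We may assume that $\mathcal E<\infty$.

Near $z=0$ no root $q$ is real. Let $V_1(z)$ and $V_2(z)$ be holomorphic bases, with algebraic entries, of the invariant subspaces for $\operatorname{Im}q>0$ and $\operatorname{Im}q<0$. We use the variables $(\hat u,-i\hat u_x)$ and the normalization $\omega=1$. Put
$$\Delta_j=\det(\mathbf BV_j),\qquad h=\Delta_2/\Delta_1 .$$

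Fix a small interval $I_0$ around $0$. Consider $z=\sigma\pm id$ with $\sigma\in I_0$ and $0<d\le d_0$. These values are attained on $\operatorname{Re}s=\eta$ with $|\omega|=\eta/d\asymp\Lambda$. The basis $V_1$ is incoming for the upper sign, and $V_2$ is incoming for the lower sign. In particular, neither $\Delta_j$ vanishes identically.

Let $\rho:E^-\to E^+$ be the reflection matrix at $x=0$. Its determinant in these bases is $\pm h$ for the upper sign and $\pm1/h$ for the lower sign.

We first estimate $\rho$ by $\mathcal E$. Take an outgoing solution $W$ of the homogeneous equation. Multiply the corresponding displacement by a cutoff that rises from $0$ to $1$ on $[-\delta-\Lambda^{-1},-\delta]$. The result is a solution in the whole plane, and its forcing satisfies
$$\|\hat F\|\le C\Lambda^{1/2}|W(-\delta)| .$$
Since $|M|\le C\Lambda$, the error $V$ satisfies
$$|V(-\delta)|\le C\Lambda^{1/2}\|V\|_{L^2(x<-\delta)}\le C(\Lambda/\eta)\,\mathcal E\,|W(-\delta)| .$$
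Passing from $x=-\delta$ to $x=0$ costs a factor $e^{C\delta\Lambda}$. Hence
$$|\rho|\le Cd^{-1}e^{C\gamma/d}\,\mathcal E ,$$
and therefore
$$\int_{I_0}\big(\log|h(\sigma+id)|-\log|h(\sigma-id)|\big)\,d\sigma\le2n|I_0|\log\big(Cd^{-1}e^{C\gamma/d}\mathcal E\big). \tag{3.8}$$

The entries of $V_1,V_2$ are meromorphic on a fixed compact Riemann surface, on which $z$ is a local coordinate at the point considered. On this surface $h$ has at most $CN$ zeros and poles. Thus $\log|h|$ is a constant plus at most $CN$ terms $\pm\mathcal G(\cdot,b)$. Each of these contributes $O(d)$ to the left side of (3.8), because
$$\int_{\mathbb R}\big|\partial_y\log|\sigma+iy-b|\big|\,d\sigma\le\pi .$$
The left side of (3.8) is consequently at least $-CNd$, and
$$\mathcal E\ge c\,d\,\exp(-CNd-C\gamma/d).$$
The choice $d=d_0\sqrt{\gamma/N}$ proves Theorem 1.6. ∎

## Appendix

**Lemma A.1.** *(a) The condition (1.2) is Strongly Stable. In particular, $\mathbf B_0|_{E^+}$ has a uniformly bounded inverse, and every $L^2$ solution of $V_x=MV$ in $x<0$ satisfies $\eta\|V\|^2\le C|V(0)|^2$.*

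*(b) A local condition is Strongly Stable if $|V|\le K|\mathbf BV|$ for all $V\in E^+$, $\eta>0$ and $\omega$.*

*Proof.* Let $a(\hat u)$ be the Fourier transformed form of Assumption 1.1, so that
$$a(\hat u)\ge c\big(\|\hat u_x\|^2+\omega^2\|\hat u\|^2\big).$$
Integration by parts gives
$$s^2\|\hat u\|^2+a(\hat u)+s|\hat u(0)|^2=\hat u(0)^*\hat g+(\hat u,\hat F). \tag{A.1}$$
Multiplying by $\bar s$ and taking real parts, we obtain
$$\eta\|U\|^2+|s\hat u(0)|^2\le C\big(|\hat g|^2+\eta^{-1}\|\hat F\|^2\big).$$
This bounds $\Lambda\hat u(0)$ when $|s|\ge c_1|\omega|$.

Suppose that $|s|<c_1|\omega|$, with $c_1$ small. Since $|\hat u(0)|^2\le C\|U\|^2/\Lambda$, the terms containing $s$ in (A.1) can be absorbed by $a(\hat u)$. We find
$$|\Lambda\hat u(0)|^2\le C\Lambda\|U\|^2\le C\big(|\hat g|^2+\Lambda^{-1}\|\hat F\|^2\big),$$
and $\Lambda\ge\eta$. In both cases (1.2) then bounds $\hat u_x(0)$. This proves (1.6). Existence follows because $\dim E^+=n$.

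For (b), solve first with the forcing $F$ and the condition $\mathbf B_0U^0(0)=0$. Then add the decaying solution $V$ of the homogeneous equation with
$$\mathbf BV(0)=g'-\mathbf BU^0(0).$$
Part (a) and the hypothesis give (1.6). ∎

On a compact connected Riemann surface, fix a smooth area form $dA$ of total mass one. There is a symmetric kernel $\mathcal G$ with
$$\Delta\mathcal G(\cdot,b)=2\pi(\delta_b-dA).$$
It is smooth off the diagonal, and near the diagonal it differs from $\log|t(a)-t(b)|$ by a smooth function. For a meromorphic function $f$, $\log|f|$ equals a constant plus the sum of $\mathcal G(\cdot,b)$ over the zeros of $f$, minus the same sum over its poles.

**Lemma A.2.** *On a component of $\mathcal C$, let $L=N\nu(\Gamma)+O(1)$ be an integer. There are points $b_1,\dots,b_L\in X^-$ such that*
$$\sum_i\mathcal G(a,b_i)-N\int\mathcal G(a,b)\,d\nu(b)$$
*is at most $C\log N$ for all $a$, and at least $-C\log N$ when $a$ is within distance $cN^{-2}$ of $\overline{X^+}$.*

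*Proof.* Lay the arcs of $\Gamma$ end to end on an interval. Choose points $b_i^0\in\Gamma$ such that every subinterval $I_1$ contains $N\nu(I_1)+O(1)$ of them.

Put $\mathcal G_N=\max(\mathcal G,-\log N)$. Then
$$|\nabla_b\mathcal G_N(a,b)|\le \frac{C}{\max(\operatorname{dist}(a,b),1/N)} .$$
The part of $\Gamma$ in a disc of radius $r$ lies in a bounded number of subintervals of length $O(r)$. Hence both the maximum and the total variation of $\mathcal G_N(a,\cdot)$ along $\Gamma$ are $O(\log N)$. Summation by parts gives
$$\sum_i\mathcal G_N(a,b_i^0)-N\int\mathcal G_N\,d\nu=O(\log N).$$
Since $\nu$ has bounded density, $N\int(\mathcal G_N-\mathcal G)\,d\nu=O(1)$.

By Lemma 3.1 we can move each $b_i^0$ a distance $O(N^{-2})$ to a point $b_i\in X^-$ with $\operatorname{dist}(b_i,\Gamma)\ge2cN^{-2}$. This changes the sum by $O(1)$. The upper bound now follows from $\mathcal G\le\mathcal G_N$.

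For the lower bound, note that $\mathcal G(a,b_i)\neq\mathcal G_N(a,b_i)$ for only $O(1)$ indices. For each of these, $\operatorname{dist}(a,b_i)\ge cN^{-2}$, so the difference is $O(\log N)$. ∎

The last lemma is a homogeneous version of the existence of minimal polynomial bases [6].

**Lemma A.3.** *Consider $n$ real polynomial rows in $(\tau,\omega)$, homogeneous as in Definition 1.2, of degrees at most $N$ and of generic rank $n$. There are $n$ rows of the same type which have the same kernel at generic points and have rank $n$ for every $(\tau,\omega)\in\mathbb C^2\setminus\{0\}$.*

*Proof.* The real polynomial rows that annihilate the generic kernel form a graded module over $\mathbb R[\tau,\omega]$. This module is the kernel of a map between free modules. By Hilbert's syzygy theorem in two variables it is free, and its rank is $n$. Choose a homogeneous basis.

The module contains $n$ independent rows of degree at most $N$, so every basis element has degree at most $N$. The quotient of the module of all rows by this submodule is torsion free, and therefore locally free at every point of the projective line. Hence the basis has rank $n$ at every such point.

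Substituting $\tau=-i\partial_t$ and $\omega=-i\partial_y$, and applying the rows to $(u,-iu_x)$, gives real differential operators up to a constant factor in each row. ∎
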